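# A short proof of the Iwasaki–Uehara theorem on periodic points of area-preserving birational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwasaki and Uehara counted the isolated periodic points of an area-preserving birational surface map by means of S. Saito's fixed point formula. We prove their theorem, with the same error terms, without that formula or its local indices. We never compute the contribution of the periodic curves to the Lefschetz number. Instead, a homotopy of vector fields shows that this contribution is a periodic function of the period. The argument needs a weaker hypothesis, and it covers a case missed in the arXiv version of the original proof.

## 1. Statement and previous work

Let $X$ be a smooth complex projective surface with Picard number $\rho(X)$. Let $f:X\dashrightarrow X$ be birational, with indeterminacy set $I(f)$. Choose a smooth surface $Y$ and birational morphisms $p,q:Y\to X$ with $q=f\circ p$. On cohomology put
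$$f^*=p_*q^*,\qquad f_*=q_*p^*=(f^{-1})^*.$$
These operators are adjoint. The map $f$ is *algebraically stable* (AS) if $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for all $n\ge1$. Its dynamical degree $\lambda$ is then the spectral radius of $f^*$ on $H^{1,1}(X)$.

Let $\Gamma_n\subset X\times X$ be the closed graph of $f^n$, and let $\Delta\cong X$ be the diagonal. Regard $Z_n=\Gamma_n\cap\Delta$ as a subscheme of $X$, and put
$$P_n=\sum_{x\text{ isolated in }Z_n}\dim_{\mathbb C}\mathcal O_{Z_n,x},\qquad L_n=\sum_i(-1)^i\operatorname{tr}\big((f^n)^*\mid H^i(X)\big).$$
An *isolated periodic point* is an isolated point of some $Z_n$. A *periodic curve* is an irreducible curve $C$ contained in some $Z_n$, that is, one fixed pointwise by an iterate $g=f^n$.

In coordinates near a general point of such a curve, write
$$g(z)-z=\gamma(z)\,h(z),\qquad h=(h_1,h_2),\tag{1}$$
with $\gamma$ a scalar function and $h_1,h_2$ coprime. Following Saito, $C$ is of *type II* for $g$ if $h$ is tangent to $C$ along $C$, and of *type I* otherwise. The type of a periodic curve is its type for the least possible $n$.

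**Theorem A** (Iwasaki–Uehara [IU, Theorem 2.8]). *Let $f$ be AS with $\lambda>1$. Suppose that $f$ preserves a nonzero meromorphic $2$-form $\omega$, and that*

$(*)$ *no component of the pole divisor of $\omega$ is a periodic curve of type I.*

*Then $f$ has finitely many periodic curves and infinitely many isolated periodic points, and*
$$|P_n-\lambda^n|\le\begin{cases}4\lambda^{n/2}+O(1)&\text{if $X$ is birational to an abelian surface,}\\ O(1)&\text{otherwise.}\end{cases}\tag{2}$$

All references to [IU] are to the arXiv version.

### Previous work

The proof in [IU] has five main ingredients:

1. a birational extension of Saito's fixed point formula [Sa];
2. power series inductions showing that Saito's indices are stable under iteration;
3. a disjointness theorem for periodic curves of different periods;
4. a finiteness proof by cases, based on the Diller–Favre classification [DF] and the construction of an invariant fibration;
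5. an extension of the Shub–Sullivan theorem [SS].

Xie [X] proved $P_n\sim\lambda^n$ for automorphisms with $\lambda>1$, again by Saito's formula. Dinh, Nguyên and Truong [DNT] used densities of currents to prove $P_n\le\lambda^n+o(\lambda^n)$ for all AS birational maps with $\lambda>1$. Li [L] recently obtained the count $\lambda^n+o(\lambda^n)$ for all birational surface maps with $\lambda>1$, using intersection theory, heights and pluripotential theory. These statements do not give the error terms in (2). I know of no earlier proof of Theorem A other than that of Iwasaki and Uehara.

### What is new

The *multiplier* of $g=f^n$ along a curve $C\subset Z_n$ is the rational function
$$m(x)=\det Dg_x\qquad(x\in C).$$
The multiplier of $g^k$ is $m^k$. Hence the property of having *constant multiplier* does not depend on $n$. It is the only consequence of area preservation that we use.

**Theorem B.** *Let $f$ be AS with $\lambda>1$, and suppose that every periodic curve has constant multiplier.*

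*(a) There are at most $\rho(X)-1$ periodic curves.*

*(b) There is an $N\ge1$ such that $L_n-P_n$ depends only on $\gcd(n,N)$.*

*(c) The estimate (2) holds.*

*(d) There are infinitely many isolated periodic points. Only finitely many of them lie on periodic curves, and these contribute $O(1)$ to $P_n$.*

By Lemma 1 below, Theorem B contains Theorem A. It also contains the refinement [IU, Theorem 7.9] for maps without curves of type I. It applies to every automorphism with $\lambda>1$, since $m$ is then holomorphic on a compact curve.

The whole proof occupies §§3–5 and uses none of the five ingredients above. Section 6, which is not needed for Theorems A and B, treats the other three main theorems of [IU].

### Credit for ideas

Identity (4) below is an exact form of the approximation that Shub and Sullivan [SS] use at an isolated fixed point. Periodicity of the indices at such a point appears in [CMY]. Here these ideas are applied along a whole compact curve.

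Applying the Hodge index theorem to periodic curves is a familiar device; see [DJS, K]. Lemma 3(i) is due to Diller and Favre [DF]. Lemma 4 is the projective case of [IU, Lemma 7.8], and the dichotomy behind it goes back to [C, DF]. Both lemmas are proved here in full.

## 2. Standard facts

**Hodge index theorem** [BHPV]. The intersection form on $H^{1,1}(X,\mathbb R)$ is nondegenerate with exactly one positive direction. In particular, two nonzero orthogonal classes with nonnegative squares are proportional.

**Enriques classification** [BHPV]. A projective surface of negative Kodaira dimension is birationally ruled. Any other has a minimal model $X'$ with $K_{X'}^2\ge0$, on which all birational self-maps are automorphisms. If $K_{X'}$ is numerically trivial and $H^{1,0}\neq0$, then $X'$ is abelian or bielliptic. The Albanese image of a bielliptic or irrational ruled surface is a smooth curve.

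**Stability criterion** [DF, §1]. The map $f$ is AS if and only if no forward orbit starting in $I(f^{-1})$ meets $I(f)$. Hence, for an AS map:

> **(S)** Every point $x$ has a forward orbit avoiding $I(f)$, or a backward orbit avoiding $I(f^{-1})$.

Otherwise there is a chain through $x$ from $I(f^{-1})$ to $I(f)$ whose consecutive pairs lie in $\Gamma_1$. Stopping the chain at its first point in $I(f)$ gives a forbidden orbit.

The schemes $Z_n$ are the same for $f$ and $f^{-1}$, because the graphs are mirror images. So when studying their germs at a given point $x$, we may assume that the forward orbit of $x$ avoids $I(f)$. Then every $f^n$ is holomorphic at $x$, and $Z_n$ is defined there by $f^n(z)=z$. In particular, $\Gamma_n$ is smooth along $Z_n$, and $P_n$ is the number denoted $\#\mathrm{Per}^i_n(f)$ in [IU].

**Lefschetz formula** [GH, Ch. 3, §4; F, Example 16.1.15]. One has $L_n=\Gamma_n\cdot\Delta$. This intersection number is a sum of local contributions from the connected components of $Z_n$, each computed by a small transverse perturbation. An isolated point $x$ at which $\Gamma_n$ is smooth contributes $\dim\mathcal O_{Z_n,x}$.

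## 3. Multipliers

In §§3–5, $f$ is AS and $\lambda>1$. In particular $Z_n\ne X$.

Let $C\subset Z_n$ be an irreducible curve and put $g=f^n$. At a general point of $C$, the maps $g$ and $g^{-1}$ are mutually inverse germs fixing that point. So $m\not\equiv0$, and $g^{-1}$ has multiplier $1/m$.

**Lemma 1.** *If $C$ is of type II for $g$, then $m=1$. Under the hypotheses of Theorem A, every periodic curve has constant multiplier.*

*Proof.* Differentiating (1) gives
$$Dg=\mathrm{Id}+h\otimes d\gamma,\qquad \det Dg=1+d\gamma(h)\qquad\text{on }\{\gamma=0\}.\tag{3}$$
Since $\gamma$ vanishes on $C$, we have $d\gamma(h)=0$ there if $h$ is tangent to $C$. This proves the first claim.

For the second, take coordinates at a general point with $C=\{z_1=0\}$, and write
$$g(z)=\big(m(z_2)z_1+O(z_1^2),\ z_2+O(z_1)\big),\qquad \omega=\big(a(z_2)z_1^s+O(z_1^{s+1})\big)\,dz_1\wedge dz_2,$$
with $a\neq0$. The leading terms of $g^*\omega=\omega$ give $m^{s+1}=1$. If $s\ne-1$, then $m$ is constant. If $s=-1$, then $C$ is of type II by $(*)$, and the first claim applies. ∎

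**Lemma 2.** *Suppose that $m$ is constant. Then $g$ and $g^{-1}$ are holomorphic near $C$, the eigenvalues of $Dg_x$ are $1$ and $m$ at every $x\in C$, and $g^*[C]=g_*[C]=[C]$.*

*Proof.* Let $x\in C$. By (S), one of $g^{\pm1}$ is holomorphic at $x$. By continuity it fixes $x$ and has Jacobian $m^{\pm1}\ne0$ there. It is therefore locally invertible, so the other is holomorphic at $x$ too.

The characteristic polynomial of $Dg_x$ is $(t-1)(t-m)$ at smooth points of $C$, hence at all points of $C$. Finally, $C$ avoids both indeterminacy sets, so its total transforms under $g^{\pm1}$ equal $C$. ∎

## 4. Cohomology

**Lemma 3.** *Let $T=f^*$ on $H^{1,1}(X,\mathbb R)$.*

*(i) The number $\lambda$ is a simple eigenvalue of $T$, with an eigenvector $\theta$ satisfying $\theta^2\ge0$. All other eigenvalues have modulus at most $1$.*

*(ii) If a class $c\ne0$ is fixed by both $(f^n)^*$ and $(f^n)_*$ for some $n\ge1$, then $c^2<0$.*

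*Proof.* (i) For any real class $c$, write $q^*c=p^*Tc+e$, so that $p_*e=0$. Then $e$ is orthogonal to $p^*H^{1,1}(X,\mathbb R)$, which contains a class of positive square. Hence $e^2\le0$ and
$$c^2=(Tc)^2+e^2\le(Tc)^2.$$
The Hermitian form $Q(c)=c\cdot\bar c$ on $H^{1,1}(X,\mathbb C)$ therefore satisfies $Q(Tc)\ge Q(c)$.

Let $E\neq0$ be the sum of the generalized eigenspaces for eigenvalues of modulus greater than $1$. For $c\in E$,
$$Q(c)\ge Q\big((T|_E)^{-j}c\big)\longrightarrow0\qquad(j\to\infty).$$
So $Q\ge0$ on $E$, and the Hodge index theorem gives $\dim E=1$. Since $E$ is stable under conjugation, it is spanned by a real class $\theta$ with $\theta^2\ge0$ and $T\theta=\pm\lambda\theta$.

The operator $T$ maps the cone $\{c^2>0\}$ into itself. It preserves each of the two halves of this cone, because $T\kappa\cdot\kappa=q^*\kappa\cdot p^*\kappa\ge0$ for ample $\kappa$. As $\theta$ lies in the closure of one half, the sign is $+$.

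(ii) We have
$$\lambda^n\,\theta\cdot c=(f^n)^*\theta\cdot c=\theta\cdot(f^n)_*c=\theta\cdot c,$$
so $\theta\cdot c=0$. If $c^2\ge0$, then $c$ is proportional to $\theta$. This contradicts $(f^n)^*c=c$. ∎

**Proof of Theorem B(a).** Any finite set of periodic curves lies in a single $Z_n$. By Lemmas 2 and 3(ii), the intersection form is negative definite on the span of their classes.

Write a linear relation among these classes as $[A]=[B]$, where $A$ and $B$ are effective real divisors without common components. Then $A^2=A\cdot B\ge0$, so $[A]=[B]=0$. Intersecting with an ample class gives $A=B=0$.

The classes are thus linearly independent. Their span contains no ample class, so there are at most $\rho(X)-1$ of them. ∎

**Lemma 4.** *The estimate (2) holds with $L_n$ in place of $P_n$.*

*Proof.* The traces on $H^0$ and $H^4$ equal $1$. The trace on $H^{1,1}$ is $\lambda^n+O(1)$ by Lemma 3(i). Pull-back of holomorphic forms is functorial, and it is unitary on $H^{2,0}$ for the form $\int\eta\wedge\bar\eta$. By duality, the trace of $(f^n)^*$ on $H^3$ equals that of $(f^{-n})^*$ on $H^1$. Writing $R=f^*|_{H^{1,0}}$, we get
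$$L_n=\lambda^n-2\operatorname{Re}\operatorname{tr}(R^n+R^{-n})+O(1).$$

Suppose that $X$ is birational to an abelian surface. Then $\dim H^{1,0}=2$ and $\Lambda^2H^{1,0}=H^{2,0}$. So the eigenvalues of $R$ have moduli $r$ and $1/r$ for some $r\ge1$. Let $\alpha$ be an eigenform for the first eigenvalue. The class of $i\alpha\wedge\bar\alpha$ is nonzero, since it pairs positively with an ample class, and $T$ multiplies it by $r^2$. Thus $r^2\le\lambda$, and
$$|2\operatorname{Re}\operatorname{tr}(R^n+R^{-n})|\le4r^n+4r^{-n}\le4\lambda^{n/2}+4.$$

Suppose now that $X$ is not birational to an abelian surface. It suffices to show that $H^{1,0}=0$. If the Kodaira dimension is nonnegative, $f$ descends to an automorphism of the minimal model $X'$. The pull-back of $K_{X'}$ is then fixed by $f^*$ and $f_*$ and has nonnegative square. By Lemma 3(ii), $K_{X'}$ is numerically trivial.

So if $H^{1,0}\neq0$, then $X$ is birational to a bielliptic or an irrational ruled surface. In either case $f$ descends to an automorphism of the Albanese curve. The fibre class is nonzero, has square zero, and is fixed by $f^*$ and $f_*$. This contradicts Lemma 3(ii). ∎

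## 5. Iteration

Put $S_k(t)=1+t+\dots+t^{k-1}$. For a holomorphic germ $g:(\mathbb C^2,0)\to(\mathbb C^2,0)$, define the holomorphic matrix
$$M(z)=\sum_{j=0}^{k-1}\int_0^1 D(g^j)_{z+t(g(z)-z)}\,dt .$$
Summing the differences $g^j(g(z))-g^j(z)$ gives
$$\boxed{\,g^k(z)-z=M(z)\,\big(g(z)-z\big),\qquad M(z)=S_k(Dg_z)\ \text{ whenever } g(z)=z.\,}\tag{4}$$

Call a complex number *neat* if it equals $1$ or is not a root of unity. All sufficiently divisible powers of a given number are neat. Moreover:
$$\text{if }\gcd(k,l)=1\text{ and }\zeta^l\text{ is neat, then }S_k(\zeta)\ne0.\tag{5}$$
Indeed, $S_k(\zeta)=0$ would give $\zeta^k=1$, hence $\zeta^l=1$ by neatness, hence $\zeta=1$. But $S_k(1)=k$.

**Lemma 5.** *Suppose that the forward orbit of $x$ avoids $I(f)$, that $f^N(x)=x$, and that the eigenvalues of $D(f^N)_x$ are neat. Then for every $n\ge1$, the schemes $Z_n$ and $Z_{\gcd(n,N)}$ have the same germ at $x$.*

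*Proof.* Let $d=\gcd(n,N)$. Then $f^n(x)=x$ if and only if $f^d(x)=x$. If neither holds, both germs are empty.

Otherwise take $g=f^d$, $k=n/d$ and $l=N/d$. By (5), the matrix $M(x)=S_k(Dg_x)$ is invertible. By (4), the components of $g^k(z)-z$ and those of $g(z)-z$ generate the same ideal. ∎

**Proof of Theorem B(b).** Let $K$ be the union of the finitely many periodic curves. Choose $N$ such that $K\subset Z_N$ and the multipliers of $f^N$ along all components of $K$ are neat. Given $n$, put
$$d=\gcd(n,N),\qquad g=f^d,\qquad k=n/d.$$
By (S) and Lemma 2, Lemma 5 applies to $f$ or to $f^{-1}$ at each point of $K$. Hence
$$Z_n\text{ and }Z_d\text{ have the same germ at every point of }K.\tag{6}$$
In particular, they contain the same curves. Let $W$ be the union of these curves. By Lemma 2, $g$ and $g^k$ are holomorphic near $W$.

Fix a Hermitian metric on $X$, and define vector fields near $W$ by
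$$\xi_0(y)=\exp_y^{-1}\big(g(y)\big),\qquad \xi_1(y)=\exp_y^{-1}\big(g^k(y)\big).$$
On a small neighbourhood of $W$, both vanish exactly on $W$. The map $(y,w)\mapsto\exp_y^{-1}(w)$ identifies a neighbourhood of $\Delta$ with a neighbourhood of the zero section of $TX$. Near $W$, it takes $\Gamma_d$ and $\Gamma_n$ to the graphs of $\xi_0$ and $\xi_1$.

By the Lefschetz formula, $L_d-P_d$ and $L_n-P_n$ are therefore the Poincaré–Hopf indices of $\xi_0$ and $\xi_1$ around $W$. It suffices to join $\xi_0$ to $\xi_1$ by a homotopy that creates no new zeros in a fixed neighbourhood of $W$.

Let $x\in W$. By Lemma 2, the eigenvalues of $S_k(Dg_x)$ are $k$ and $S_k(m)$, where $m$ is the multiplier of $g$ along a curve of $W$ through $x$. These eigenvalues are nonzero by (5), since $m^{N/d}$ is neat. They take only finitely many values as $x$ varies. So the matrices
$$A_t(x)=(1-t)\,\mathrm{Id}+t\,S_k(Dg_x),\qquad x\in W,$$
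are all invertible when $t$ lies outside a finite subset of $\mathbb C\setminus\{0,1\}$. Let $t$ run along a path in $\mathbb C$ from $0$ to $1$ that avoids this finite set, and put
$$\xi_t=(1-t)\xi_0+t\xi_1.$$

In a holomorphic chart at $x\in W$ we have $\exp_z^{-1}(w)=w-z+O(|w-z|^2)$. Together with (4), this gives
$$\xi_t(z)=A_t(x)\big(g(z)-z\big)+o\big(|g(z)-z|\big)\qquad(z\to x),$$
uniformly along the path. The path is compact, so there is an $\varepsilon>0$ with $|\xi_t(z)|\ge\varepsilon|g(z)-z|$ for all $t$ on the path and all $z$ in a neighbourhood of $x$. Since $x\in W$ was arbitrary, there is a fixed neighbourhood of $W$ on which every $\xi_t$ vanishes exactly on $W$. Hence $L_n-P_n=L_d-P_d$. ∎

**Proof of Theorem B(c) and (d).** By (b), $P_n=L_n+O(1)$. Lemma 4 now gives (c), and in particular $P_n\to\infty$.

Let $x$ be any periodic point. After replacing $f$ by $f^{-1}$ if necessary, Lemma 5 applies at $x$ with a sufficiently divisible period. So only finitely many schemes occur as germs of the $Z_n$ at $x$, and the contribution of $x$ to $P_n$ is bounded in $n$. Since $P_n\to\infty$, there are infinitely many isolated periodic points.

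Finally, let $K$ and $N$ be as in (6). A point of $K$ that is isolated in $Z_n$ is also isolated in $Z_{\gcd(n,N)}$, with the same multiplicity. There are finitely many such points, and they contribute $O(1)$ to $P_n$. ∎

This proves Theorem B. Theorem A follows by Lemma 1.

## 6. The other main theorems of [IU]

### 6.1. Stability of Saito's indices ([IU, Theorem 2.1])

Write $f(z)-z=\gamma h$ as in (1), at a fixed point $x$ where $f$ is holomorphic. Put $\varpi=h_2\,dz_1-h_1\,dz_2$. For a prime factor $\varphi$ of $\gamma$, let $\nu_\varphi$ be its multiplicity in $\gamma$, and let $t$ be a parameter on the normalized branch $\{\varphi=0\}$.

For a branch of type I, $\varpi$ pulls back to a nonzero form $a\,dt$. For a branch of type II, $\varpi=a\,d\varphi$ along the branch. In both cases put $\mu_\varphi=\operatorname{ord}_t a$. Saito's indices are
$$\nu_x(f)=\dim\mathcal O_x/(h_1,h_2)+\sum_\varphi\nu_\varphi\mu_\varphi,\qquad \nu_C(f)=\nu_\varphi\ \text{ for any branch $\varphi$ of $C$}.$$

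**Proposition 6.** *Let $f$ be birational of infinite order, not necessarily AS. Let $C$ be a fixed curve of type II, and let $x\in C$ be a point where $f$ or $f^{-1}$ is holomorphic. Then $\nu_C(f^k)$ and $\nu_x(f^k)$ do not depend on $k\geq1$.*

*Proof.* By (3), $m=1$. As in Lemma 2, $f$ is holomorphic at $x$ and $Df_x$ is unipotent. So the matrix $M(x)$ in (4) is invertible, and
$$f^k(z)-z=\gamma\cdot Mh.$$
Passing from $f$ to $f^k$ thus leaves $\gamma$ and the ideal $(h_1,h_2)$ unchanged.

On $\{\gamma=0\}$, formula (3) gives $Df\cdot h=Jh$ with $J=\det Df$. Hence $Mh=S_k(J)\,h$ there. The function $S_k(J)$ has value $k$ at $x$. So on every branch $\varpi$ is multiplied by a unit, and neither the type nor $\mu_\varphi$ changes. ∎

### 6.2. Curves of type II ([IU, Theorem 2.4])

Let $f$ be an AS bimeromorphic map of a compact Kähler surface, and suppose first that $\lambda>1$. Lemmas 2 and 3 and the linear independence argument hold with a Kähler class in place of an ample class. They apply to the curves of constant multiplier, whatever other periodic curves exist. So there are at most $\rho(X)$ periodic curves of type II in total. Part (1) of [IU, Theorem 2.4] gives the bound $\rho(X)+1$, and only for curves with pairwise distinct periods.

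In part (2) of that theorem, $\lambda=1$. Iwasaki and Uehara quote from [DF] that the operators $(f^n)^*$ are unbounded and that $f$ preserves a fibration. Given these two facts, *every periodic curve $C$ of constant multiplier lies in a fibre*. Their hypothesis on the number of curves is not needed.

To see this, choose a Kähler class $\kappa$ with $(f^n)^*\kappa$ unbounded. Let $c\neq0$ be a limit of the normalized classes along a subsequence whose norms tend to infinity. The inequality $(Tc')^2\ge c'^2$ for all real classes $c'$ and Lemma 2 do not use $\lambda>1$. The first gives $c^2\ge0$. The second shows that the sequence $(f_*)^n[C]$ is periodic, so $c\cdot C=0$ by adjointness. The fibre class $F$ is fixed by $f_*$, so likewise $c\cdot F=0$. By the Hodge index theorem, $c$ is proportional to $F$. Thus $F\cdot C=0$.

### 6.3. Curves of type I ([IU, Theorem 2.6])

That theorem states that if $f^*\omega=\omega$ and $C$ is a fixed curve of type I, then $\omega$ has a pole of order $\nu_C(f)$ along $C$. The original proof of Theorem A uses it to deduce from $(*)$ that there are no periodic curves of type I. Both the statement and the deduction have an exception.

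**Example.** The Hénon map $(x,y)\mapsto(y,\,y^2-x)$ preserves $\omega=dx\wedge dy$. It fixes the origin, where its derivative has square $-\mathrm{Id}$. Let $f$ be its lift to the blow-up of $\mathbb P^2$ at the origin. Then $f$ is AS with $\lambda=2$.

The only pole of $\omega$ is the line at infinity, which is contracted, so $(*)$ holds. The exceptional curve is a periodic curve of least period $2$, and $f^2$ has multiplier $-1$ along it. By Lemma 1 this curve is of type I, although $\omega$ has a zero along it.

The correct statement is the following.

**Proposition 7.** *Suppose that $f^*\omega=\omega$. Let $C$ be a fixed curve of type I, and put $s=\operatorname{ord}_C\omega$. Then either $s=-\nu_C(f)$, or the multiplier $m$ is a root of unity with $m\ne1$ and $m^{s+1}=1$.*

*Proof.* Put $\nu=\nu_C(f)$, and use the coordinates of Lemma 1. Type I means that
$$f(z)=\big(z_1+b(z_2)z_1^\nu+O(z_1^{\nu+1}),\ z_2+O(z_1^\nu)\big),\qquad b\neq0.$$
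If $\nu=1$, then $m=1+b\not\equiv1$, and $m^{s+1}=1$ as in Lemma 1. This gives one of the two alternatives. If $\nu\ge2$, the coefficient of $z_1^{s+\nu-1}$ in $f^*\omega-\omega$ is $(s+\nu)ab$, so $s=-\nu$. ∎

The curves in the second alternative have constant multiplier, so Theorem B covers them. Theorem A therefore holds exactly as stated in [IU].
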